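\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Completeness for Dirichlet-Selberg Domains]{A Proper Lipschitz Function
and Completeness for Dirichlet-Selberg Domains in $SL(n,\R)/SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du proved that an exact, finitely-sided Dirichlet-Selberg domain of finite
volume in $SL(3,\R)/SO(3)$ that satisfies the tiling condition has a complete
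quotient. We give an elementary one-page proof: the logarithm of Selberg's
invariant from the center is proper, $1$-Lipschitz, and unchanged by the
gluing. The proof works in $SL(n,\R)/SO(n)$ for all $n$ and needs no assumption
on the volume, so it gives the completeness conjectured by Kapovich.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One way to certify that a finitely generated group of isometries is discrete is
to compute a candidate fundamental polyhedron and test it against Poincar\'e's
Fundamental Polyhedron Theorem. For hyperbolic spaces this procedure goes back
to Riley \cite{Ril} and to Epstein and Petronio \cite{EP}. This paper concerns
the one global hypothesis to be tested, which is completeness.

\subsection{Poincar\'e's Algorithm}
In $\mathbf{H}^n$, the candidates are the Dirichlet domains of larger and larger
finite subsets of the group. Poincar\'e's theorem asks that the facets of a
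candidate be paired, that gluing them produce a manifold or orbifold, and that
the glued space be complete. Kapovich \cite{Kap} showed that for Dirichlet
domains the last requirement follows from the other two. The reason, as
recounted in \cite[\S1.1]{Du2}, is that cycles of ideal vertices preserve
Busemann functions.

\subsection{The Symmetric Space \texorpdfstring{$SL(n,\R)/SO(n)$}{SL(n,R)/SO(n)}}
For $n\geq 2$ we work in the model
\[
\X_n=\{Y\in\Sym_n(\R)\mid Y>0,\ \det Y=1\},\qquad
\|A\|_Y^2=\tr(Y^{-1}AY^{-1}A),
\]
where $A\in T_Y\X_n$. The maps $Y\mapsto g.Y=g^{\mathsf T}Yg$, for
$g\in SL(n,\R)$, form a transitive group of isometries. Selberg \cite{Sel}
obtained polyhedral fundamental domains in $\X_n$ by using, in place of the
distance, a function that is linear in its second variable.

\begin{defn}
The \textbf{Selberg invariant} is $\s(X,Y)=\tr(X^{-1}Y)$. A center $X\in\X_n$
and a finite set $\Gamma_0\subset SL(n,\R)$ determine the (partial)
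\textbf{Dirichlet-Selberg domain}
\[
DS(X,\Gamma_0)=\{Y\in\X_n\mid \s(X,Y)\leq\s(g.X,Y)\text{ for all }g\in\Gamma_0\}.
\]
Its facets lie in the \textbf{bisectors}
$\Bis(X,g.X)=\{Y\mid\s(X,Y)=\s(g.X,Y)\}$.
\end{defn}

Kapovich \cite{Kap} proposed running Poincar\'e's Algorithm with these domains,
and Du \cite{Du1} developed the proposal. Kapovich also conjectured that
completeness is again automatic; see \cite[Conjecture 2.1]{Du2}.

\subsection{The Main Result}
The terms in the following statement are recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $n\geq2$, let $X\in\X_n$, and let $\Gamma_0\subset SL(n,\R)$ be finite.
Suppose that $D=DS(X,\Gamma_0)$ is exact and satisfies the tiling condition.
Then the space $M=D/\!\sim$ obtained from the intrinsic facet pairing is
complete.
\end{thm}

The case where $n=3$ and $D$ has finite volume is Du's theorem
\cite[Theorem 1.2]{Du2}, and Du's proof is the only earlier one we know of. It
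analyzes $D$ near each stratum of the Satake boundary, using two types of
Busemann-Selberg functions, their horoballs, and limits of dihedral angles.
Higher $n$ and infinite volume are left open in \cite[\S7]{Du2}.

Our proof never looks at the boundary. It uses the single function
\begin{equation}\label{eq:h}
h(Y)=\log\s(X,Y),
\end{equation}
based at the center. The equation of a bisector says precisely that glued points
have the same value of $h$. As $h$ is Lipschitz, it stays bounded along a Cauchy
sequence in $M$, however many facets the sequence crosses. As $h$ is proper, the
sequence then has a limit.

The ingredients have precedents. Detecting completeness by a proper function
with bounded gradient is Gordon's criterion \cite{Gor}. The invariance of $h$ is
the identity that Du records for Satake boundary points in
\cite[Lemma 4.1(1)]{Du2}, applied here to ordinary points. It also resembles the
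familiar fact that the face pairings of a Ford domain preserve height. Du proves
a Lipschitz bound for logarithms of Busemann-Selberg functions
\cite[\S3.1]{Du2}, and Davalo and Riestenberg \cite{DR} show that $\log\s$ is at
bounded distance from a Finsler metric. What we add is the observation that $h$
alone settles completeness. None of these results is assumed below.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:lemma}
and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:example} shows by
an example that the choice of pairing matters, and Section~\ref{sec:future}
lists what remains to be done for the algorithm.

\section{Preliminaries for the Symmetric Space \texorpdfstring{$\X_n$}{Xn}}
\label{sec:prelim}
We follow the conventions of \cite[\S2.1]{Du2}. Write $D=DS(X,\Gamma_0)$. The
inequalities defining $D$ are linear and homogeneous in $Y$, so $D$ is the
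intersection of $\X_n$ with a closed convex cone in $\Sym_n(\R)$.

\begin{defn}
The domain $D$ is \textbf{exact}, with \textbf{intrinsic facet pairing}
$\{g_F\}$, if each facet $F$ is assigned an element $g_F\in\Gamma_0$ such that
\begin{equation}\label{eq:intrinsic}
F\subset\Bis(X,g_F.X),
\end{equation}
$F=D\cap g_F.D$, and $F'=g_F^{-1}.F$ is a facet with $g_{F'}=g_F^{-1}$. We let
$\sim$ be the smallest equivalence relation on $D$ with $Y\sim g_F^{-1}.Y$ for
every facet $F$ and every $Y\in F$. The class of $Y$ in $M=D/\!\sim$ is written
$[Y]$.
\end{defn}

\begin{defn}
A \textbf{chain} from $Y$ to $Z$ is a finite list of piecewise smooth paths
$c_1,\dots,c_m\colon[0,1]\to D$ with
\[
Y\sim c_1(0),\qquad c_i(1)\sim c_{i+1}(0)\quad(1\leq i<m),\qquad c_m(1)\sim Z.
\]
The \textbf{path metric} $d_M([Y],[Z])$ is the infimum of $\sum_i\ell(c_i)$ over
all such chains, where $\ell$ denotes Riemannian length. The \textbf{tiling
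condition} requires $(M,d_M)$ to be a manifold or orbifold modeled on $\X_n$. In
particular, distinct points of $M$ are then at positive distance.
\end{defn}

\section{A Preliminary Lemma for the Main Theorem}\label{sec:lemma}
We need two properties of the function \eqref{eq:h}. Neither involves $D$.

\begin{lem}\label{lem:h}
Let $X\in\X_n$ and $h=\log\s(X,\cdot)$.
\begin{enumerate}
\item Every piecewise smooth path $c\colon[0,1]\to\X_n$ satisfies
\[
|h(c(1))-h(c(0))|\leq\ell(c).
\]
\item For every $R\in\R$, the set $\{Y\in\X_n\mid h(Y)\leq R\}$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in SL(n,\R)$ and any $X,Y\in\X_n$,
\begin{equation}\label{eq:inv}
\s(g.X,g.Y)=\tr(g^{-1}X^{-1}Yg)=\s(X,Y).
\end{equation}
We may therefore move $X$ to the identity matrix, so that $h(Y)=\log\tr Y$.
Since the eigenvalues of $Y\in\X_n$ are positive,
\begin{equation}\label{eq:trace}
\sqrt{\tr(Y^2)}\leq\tr Y.
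\end{equation}

(1) For $A\in T_Y\X_n$, the symmetric matrix $B=Y^{-1/2}AY^{-1/2}$ satisfies
$\tr(B^2)=\|A\|_Y^2$ and $\tr(YB)=\tr A$. The Cauchy-Schwarz inequality and
\eqref{eq:trace} give
\[
|dh_Y(A)|=\frac{|\tr(YB)|}{\tr Y}
\leq\frac{\sqrt{\tr(Y^2)}\,\sqrt{\tr(B^2)}}{\tr Y}\leq\|A\|_Y.
\]
Now integrate along $c$.

(2) A positive semi-definite matrix of determinant $1$ is positive definite, so
the set in question equals
\[
\{Y\in\Sym_n(\R)\mid Y\geq0,\ \det Y=1,\ \tr Y\leq e^R\}.
\]
This is closed in $\Sym_n(\R)$, and bounded by \eqref{eq:trace}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step (1): $h$ descends to a Lipschitz function on $M$.}
Let $Y$ be a point of a facet $F$. By \eqref{eq:inv} and then
\eqref{eq:intrinsic},
\[
\s(X,g_F^{-1}.Y)=\s(g_F.X,Y)=\s(X,Y).
\]
Hence $h$ is constant on each equivalence class. For any chain $c_1,\dots,c_m$
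from $Y\in D$ to $Z\in D$, the first sum below therefore telescopes, and
Lemma~\ref{lem:h}(1) gives
\[
|h(Z)-h(Y)|=\Bigl|\sum_{i=1}^m\bigl(h(c_i(1))-h(c_i(0))\bigr)\Bigr|
\leq\sum_{i=1}^m\ell(c_i).
\]
Taking the infimum over chains, we obtain
\begin{equation}\label{eq:lip}
|h(Z)-h(Y)|\leq d_M([Y],[Z]).
\end{equation}

\textbf{Step (2): Cauchy sequences converge.}
Let $([Y_j])$ be a Cauchy sequence in $M$, with any representatives $Y_j\in D$.
By \eqref{eq:lip}, the real sequence $(h(Y_j))$ is Cauchy, hence bounded. By
Lemma~\ref{lem:h}(2), and because $D$ is closed, we may pass to a subsequence
with $Y_j\to Y\in D$.

The map $\nu(Z)=(\det Z)^{-1/n}Z$ is smooth on the cone of positive definite
matrices. Since $D$ is cut out of $\X_n$ by a convex cone, the path
\[
\sigma_j(t)=\nu\bigl(Y+t(Y_j-Y)\bigr),\qquad 0\leq t\leq1,
\]
joins $Y$ to $Y_j$ inside $D$. As $Y_j-Y\to0$, we have $\sigma_j(t)\to Y$ and
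$\sigma_j'(t)\to0$ uniformly in $t$. Thus
\[
d_M([Y],[Y_j])\leq\ell(\sigma_j)\longrightarrow0.
\]
A Cauchy sequence with a convergent subsequence converges, so $M$ is complete.
\end{proof}

\begin{rmk}
The finiteness of $\Gamma_0$ was not used. The tiling condition served only to
make $d_M$ a metric. Without it, the same proof shows that $d_M$ is a complete
pseudometric.
\end{rmk}

\begin{rmk}
For a Dirichlet domain in $\mathbf{H}^n$ centered at $x$, take $h=d(x,\cdot)$
and let $\sigma_j$ be a geodesic segment. The two steps then recover the
hyperbolic completeness theorem of \cite{Kap}.
\end{rmk}

\section{An Example of a Dirichlet-Selberg Domain}\label{sec:example}
The proof rests on \eqref{eq:intrinsic}, and the conclusion can fail for other
pairings of the same domain. To see this, we carry over to $\X_n$ the classical
complete and incomplete gluings of a vertical strip in the upper half-plane.

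\begin{exm}
Put $u(Y)=y_{12}/y_{11}$ for $Y=(y_{ij})\in\X_n$, and let
\[
g=\begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus I_{n-2},\qquad
k=\begin{pmatrix}1/2&5/4\\0&2\end{pmatrix}\oplus I_{n-2}.
\]
Then $u(g.Y)=u(Y)+1$ and $u(k.Y)=4u(Y)+\frac52$. From
$\s(g^{\pm1}.I,Y)=\tr Y+y_{11}\mp2y_{12}$ we get
\[
D=DS(I,\{g,g^{-1}\})=\{|u|\leq\tfrac12\}.
\]
The two facets $F_\pm=\{u=\pm\frac12\}$ are disjoint. Each of $g$ and $k$ maps
$F_-$ onto $F_+$ and maps $D$ to the other side of $F_+$, so either gluing gives
a manifold. The gluing by $g$ is the intrinsic one, and it is complete.

The gluing by $k$ is not complete. For $t\in\R$ and $v>0$, set
\[
Y(t,v)=\begin{pmatrix}1/v&t/v\\t/v&(t^2+v^2)/v\end{pmatrix}\oplus I_{n-2},
\qquad Z_j=Y(\tfrac12,4^j).
\]
The path $t\mapsto Y(t,v)$ has speed $\sqrt2/v$, and
$k.Y(-\frac12,4^j)=Z_{j+1}$. Hence $[Z_j]$ and $[Z_{j+1}]$ are at distance at
most $\sqrt2\cdot4^{-j}$, and $([Z_j])$ is a Cauchy sequence. A small ball about
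a point $[Z]$ of the quotient comes from small neighborhoods of the one or two
points equivalent to $Z$. Since $\tr Z_j\to\infty$, such a ball contains $[Z_j]$
for only finitely many $j$. So the sequence has no limit.
\end{exm}

\section{Future Directions}\label{sec:future}
Theorem~\ref{thm:main} removes the completeness test from Step (5) of the
algorithm in \cite[\S2.1]{Du2}, for every $n$. Two other difficulties are
untouched. The tiling condition still has to be verified, although Riemannian
dihedral angles can vary along a ridge; see \cite{Du1}. Moreover, termination
requires a finitely-sided domain, and even an Anosov subgroup can have an
infinitely-sided Dirichlet-Selberg domain \cite{DR}. It would be useful to know
exactly which groups admit a center for which the algorithm stops.

\end{document}
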